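\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\oK}{\overline{K}}
\newcommand{\oA}{\overline{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\divi}{div}

\title[Subadditivity via Cartier-fixed forms]{Subadditivity of Kodaira dimension in positive characteristic via Cartier-fixed forms}
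\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patakfalvi's subadditivity theorem for separable fibrations $X \to Y$ in positive characteristic with base of general type and non-nilpotent generic Hasse-Witt matrix. The norm of a canonical form fixed by the Cartier operator turns out to be a global section of a multiple of $K_{X/Y}$, whatever the Kodaira dimension of the base is.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a fiber space $f : X \to Y$ whose geometric generic fiber is $G$, Iitaka's problem $C_{n,m}$ asks whether
\begin{equation*}
\kappa(X) \geq \kappa(G) + \kappa(Y).
\end{equation*}
In positive characteristic the answer is negative in general \cite{CEKZ}. The subject of this note is a new proof of the following positive result of Patakfalvi.

\begin{theorem}[{\cite[Theorem 1.1]{Pat18}}]
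\label{thm:main}
Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field of characteristic $p>0$, with $Y$ of general type. Suppose that $f : X \to Y$ is surjective and separable, that $f_* \sO_X \cong \sO_Y$, and that the geometric generic fiber $G$ has non-nilpotent Hasse-Witt matrix. Then
\begin{equation}
\label{eq:main}
\kappa(X) \geq \kappa(K_G) + \kappa(Y) \geq \kappa(G) + \kappa(Y).
\end{equation}
\end{theorem}

The earlier proofs obtain pluricanonical forms from global generation or weak positivity of direct image sheaves. We write down one form explicitly instead, and check that it has no poles. Some comments on the statement and its history come first.

\begin{remark}
The fiber $G$ is integral and Gorenstein, but it need not be normal. Thus two invariants appear in \eqref{eq:main}: the Kodaira-Iitaka dimension $\kappa(K_G)$ of the dualizing sheaf, and the birational invariant $\kappa(G)$ of Luo \cite{Luo}. The second inequality merely compares the two, see Appendix \ref{sec:appendix}.
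\end{remark}

\begin{remark}
\label{rem:S0}
The Hasse-Witt condition says that no power of the absolute Frobenius is zero on $H^n(G, \sO_G)$, where $n = \dim G$. This can be tested on the fiber $X_\eta$ over the perfect closure of $k(Y)$, since nilpotence is insensitive to field extensions. By Serre duality it is therefore the same as the condition $S^0(X_\eta, \omega_{X_\eta}) \neq 0$ of \cite{Pat18}, where $S^0$ is the stable image of the Frobenius trace on global sections.
\end{remark}

\begin{remark}
\emph{Earlier results:}
Over the complex numbers, subadditivity for a base of general type is due to Kawamata and Viehweg \cite{Kaw81,Vie83}. The proof of Theorem \ref{thm:main} in \cite{Pat18} combines Gabber's stabilization theorem, global generation of Cartier modules by Castelnuovo-Mumford regularity, a study of $S^0$ in families, and an induction carried out on the Frobenius base changes of $f$. Zhang \cite[Theorem 1.5, Remark 1.6]{Zha19} recovered the theorem from a more general one, which rests on weak positivity of the images of iterated relative Frobenius traces. Ejiri \cite{Eji17} proved weak positivity and subadditivity under different assumptions on the fiber. Later Patakfalvi \cite{Pat25} showed, using rational curves, that $K_{X/Y}$ is pseudo-effective whenever $G$ is integral and not uniruled.
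\end{remark}

The article \cite{Pat18} also treats normal Gorenstein total spaces over perfect fields. Our argument covers this case, and it does not use the Gorenstein assumption. By a \emph{fibration} we mean a separable surjection $f : X \to Y$ from a normal projective variety to a regular one, over a perfect field of characteristic $p$, satisfying $f_* \sO_X \cong \sO_Y$. Its generic fiber is denoted by $X_\xi$.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Pat18}}]
\label{thm:general}
Let $f : X \to Y$ be a fibration whose geometric generic fiber has non-nilpotent Hasse-Witt matrix. If $K_Y$ is big, then
\begin{equation*}
\kappa(K_X) = \kappa(K_{X_\xi}) + \dim Y .
\end{equation*}
\end{theorem}

Both theorems are quick consequences of the next one, in which nothing is assumed about $K_Y$.

\begin{theorem}
\label{thm:effective}
Let $f : X \to Y$ be a fibration whose geometric generic fiber has non-nilpotent Hasse-Witt matrix. Then $H^0(X, mK_{X/Y}) \neq 0$ for some integer $m>0$.
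\end{theorem}

The corresponding step of the original proof \cite[Theorem 1.9]{Pat18} gives $\kappa(K_{X/Y} + \varepsilon f^* H) \geq 0$ for $H$ ample and $\varepsilon>0$ rational. Theorem \ref{thm:effective} allows $\varepsilon = 0$, which to our knowledge is new. It shows that $\kappa(K_X) \geq \kappa(K_Y)$, so when $\kappa(K_G)=0$ the general type assumption can be dropped from Theorem \ref{thm:main}.

The idea of the proof is as follows. The Hasse-Witt condition provides a non-zero canonical form $s$ on $G$ that is fixed by the Cartier operator $C$. View $s$ as a multivalued rational section of $\omega_{X/Y}$. Locally on $Y$, some function $a$ clears its denominators. The operator $C$ creates no new denominators, so
\begin{equation*}
C^e(as) = a^{1/p^e} s
\end{equation*}
has none, for every $e$. Hence the poles of $s$ have arbitrarily small order. The norm of $s$ is then a regular section of some $mK_{X/Y}$.

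The ingredients of this argument have classical sources. For ordinary elliptic curves the fixed forms are the $(p-1)$-st roots of the Hasse invariant \cite[Chapter 12]{KM}, so our section is a generalized Hasse invariant. For Frobenius split log Calabi-Yau fibrations, effectivity results of this kind are given by the canonical bundle formula of \cite[Theorem B]{DS}; see also \cite[Section 3]{Eji17}. The fixed vector of Lemma \ref{lem:fixed} goes back to Hasse and Witt \cite{HW}, and passing to a finite cover to obtain Frobenius fixed sections is familiar from \cite{LS}. The homomorphism $\gamma$ of Lemma \ref{lem:denominators} is the usual relative Frobenius trace. It is used in \cite{Pat18,Eji17,Zha19}, and in dual form for families of curves in \cite{Jan}. Letting $a^{1/p^e}$ tend to order zero is a standard device of tight closure theory \cite{HH}. Finally, Lemma \ref{lem:Fujita} is due to Fujita \cite{Fuj}.

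\subsection{Organization}

Section \ref{sec:Cartier} contains the two properties of the Cartier operator that we need, and Section \ref{sec:auxiliary} contains Fujita's lemma. The three theorems are proved in Section \ref{sec:argument}. Appendix \ref{sec:appendix} compares the two notions of Kodaira dimension. No result of \cite{Pat18} is used. Beyond basic algebraic geometry, we rely only on Grothendieck duality, on the flatness of the Frobenius of a regular scheme, and on Kodaira's lemma for big divisors.

\subsection{Notation}
\label{sec:notation}

Throughout, $k$ is a perfect field of characteristic $p>0$, varieties are integral, and $F$ is the absolute Frobenius. For a fibration $f : X \to Y$ over $k$, we let $\xi$ be the generic point of $Y$, and we set
\begin{equation*}
K := k(Y), \qquad G := X_\xi \times_K \oK, \qquad n := \dim G, \qquad \omega_{X/Y} := \omega_X \otimes f^* \omega_Y^{-1},
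\end{equation*}
where $\oK$ is an algebraic closure of $K$. As $X_\xi$ is normal and $H^0(X_\xi, \sO_{X_\xi}) = K$, the field $K$ is algebraically closed in $k(X)$. The extension $k(X)/K$ is also separable. Therefore $G$ is integral and
\begin{equation}
\label{eq:field}
\oK(G) = k(X) \otimes_K \oK \quad \text{is a field, algebraic over } k(X).
\end{equation}

Let $Z$ be a projective variety over a field $k_0$, and let $B$ be a Cartier divisor on $Z$, or a Weil divisor if $Z$ is normal. Put $R(Z,B) := \bigoplus_{m \geq 0} H^0(Z, mB)$, and let $Q(Z,B)$ be the field of ratios of homogeneous elements of equal degree. If no positive multiple of $B$ has a non-zero section, then $\kappa(B) := -\infty$. Otherwise
\begin{equation*}
\kappa(B) := \trdeg_{k_0} Q(Z,B) = \trdeg_{k_0} R(Z,B) - 1 .
\end{equation*}
Section rings and dualizing sheaves commute with extension of the base field. In particular, if $X$ is Gorenstein, then $\kappa(K_{X_\xi}) = \kappa(K_{X_\eta}) = \kappa(K_G)$, with $X_\eta$ as in Remark \ref{rem:S0}.

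\section{The Cartier operator}
\label{sec:Cartier}

It is convenient to define the Cartier operator as the transpose of the Frobenius.

\begin{notation}
\label{notation:Cartier}
Let $f : X \to Y$ be a fibration. Set $V := \Hom_{\oK}\big(H^n(G, \sO_G), \oK\big)$, which is $H^0(G, \omega_G)$ by Serre duality. Define $C : V \to V$ by
\begin{equation*}
(Cv)(x) := v(Fx)^{1/p} \qquad \big(v \in V, \ x \in H^n(G, \sO_G)\big).
\end{equation*}
The map $C$ is additive, and $C(av) = a^{1/p} Cv$ for $a \in \oK$. Since $(C^e v)(x) = v(F^e x)^{1/p^e}$, it is nilpotent exactly when the Hasse-Witt matrix of $G$ is.
\end{notation}

The first property is classical semilinear algebra \cite{HW}. We recall the proof.

\begin{lemma}
\label{lem:fixed}
If $C$ is not nilpotent, then $Cs = s$ for some $0 \neq s \in V$.
\end{lemma}

\begin{proof}
The subspaces $C^e(V)$ stabilize to some $W \neq 0$, on which $C$ is surjective and hence bijective. The inverse $\varphi$ of $C|_W$ satisfies $\varphi(aw) = a^p \varphi(w)$. Choose $0 \neq w \in W$, and let $r$ be maximal such that $w, \varphi w, \dots, \varphi^{r-1} w$ are linearly independent. Then $\varphi^r w = \sum_{i<r} b_i \varphi^i w$, and not all $b_i$ vanish. Define polynomials in $T$ by $q_{-1} := 0$ and $q_i := q_{i-1}^p + b_i T^p$ for $0 \leq i < r$. The polynomial $q_{r-1}$ is non-zero and divisible by $T^p$, so $q_{r-1}(c) = c$ for some $0 \neq c \in \oK$. The vector $s := \sum_{i<r} q_i(c) \varphi^i w$ is non-zero, and
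\begin{equation*}
\varphi s = \sum_{i<r} \big( q_{i-1}(c)^p + b_i c^p \big) \varphi^i w = s. \qedhere
\end{equation*}
\end{proof}

The second property is that $C$ creates no denominators. It holds over every affine open set of $Y$, whether or not $f$ is flat there.

\begin{lemma}
\label{lem:denominators}
Let $\sE := f_* \omega_{X/Y}$. There is an identification $V = \sE_\xi \otimes_K \oK$ with the following property. For every non-empty affine open set $U = \Spec A$ of $Y$ and every $u \in \sE(U)$, one has
\begin{equation*}
Cu = \sum_i a_i^{1/p} u_i \qquad \text{for finitely many } a_i \in A \text{ and } u_i \in \sE(U).
\end{equation*}
\end{lemma}

\begin{proof}
For a bounded complex $\sN$ on $Y$ with coherent cohomology, write $\sN^\dagger := \sH^{-n} R\sHom(\sN, \sO_Y)$. This contravariant functor commutes with flat pullback, and $(\sN^\dagger)_\xi = \Hom_K(H^n(\sN_\xi), K)$.

Take $\sN := Rf_* \sO_X$. Grothendieck duality for the projective morphism $f$ \cite[III.11]{RD} states that $R\sHom(\sN, \sO_Y) \cong Rf_* f^! \sO_Y$. As $Y$ is smooth, $f^! \sO_Y \cong \omega_X^\bullet \otimes f^* \omega_Y^{-1} [-\dim Y]$, where $\omega_X^\bullet$ is the dualizing complex. Its lowest non-zero cohomology sheaf is $\omega_{X/Y}$, in degree $-n$. Hence $\sN^\dagger \cong \sE$. In particular $\sE_\xi \cong \Hom_K\big(H^n(X_\xi, \sO_{X_\xi}), K\big)$, and tensoring with $\oK$ gives the identification.

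The $p$-th power map $\sO_X \to F_{X,*} \sO_X$ induces $\sN \to F_{Y,*} \sN$, and by adjunction $F_Y^* \sN \to \sN$. On the $n$-th cohomology at $\xi$, the latter is the map $a \otimes x \mapsto a \cdot Fx$. Since $F_Y$ is flat, applying $\dagger$ yields a homomorphism
\begin{equation*}
\gamma : \sE \to F_Y^* \sE
\end{equation*}
whose stalk at $\xi$ is the transpose of that map. Write $\gamma(u) = \sum a_i \otimes u_i$ in $(F_Y^* \sE)(U) = A \otimes_{F,A} \sE(U)$. Evaluating at $1 \otimes x$ gives
\begin{equation*}
u(Fx) = \sum_i a_i \, u_i(x)^p \qquad \text{for all } x \in H^n(X_\xi, \sO_{X_\xi}).
\end{equation*}
Taking $p$-th roots, we see that the linear forms $Cu$ and $\sum a_i^{1/p} u_i$ agree on $H^n(X_\xi, \sO_{X_\xi})$. This set spans $H^n(G, \sO_G)$, so they are equal.
\end{proof}

\section{An auxiliary lemma}
\label{sec:auxiliary}

The following lemma of Fujita \cite{Fuj} is the usual way to exploit a base of general type. We give a proof valid over any field.

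\begin{lemma}
\label{lem:Fujita}
Let $f : X \to Y$ be a fibration, $B$ a Weil divisor on $X$, and $H$ an ample Cartier divisor on $Y$. If $rB - f^* H$ has a non-zero section $\theta$ for some integer $r>0$, then $\kappa(B) = \kappa(B_\xi) + \dim Y$.
\end{lemma}

\begin{proof}
A positive multiple of $H$ has a non-zero section, so the same is true for $B$ and for $B_\xi$. Since $\trdeg_k K = \dim Y$, it suffices to show that the inclusion $Q(X,B) \subseteq Q(X_\xi, B_\xi)$ of subfields of $k(X)$ is an equality.

Let $u, v \in H^0(X_\xi, mB_\xi)$ with $v \neq 0$. These are rational sections of $f_* \sO_X(mB)$. The local functions on $Y$ that multiply both into regular sections form a non-zero coherent ideal $\sI$. Choose $l>0$ and $0 \neq g \in H^0(Y, \sI \otimes \sO_Y(lH))$. Then $gu$ and $gv$ are global sections of $mB + l f^* H$. So $\theta^l g u$ and $\theta^l g v$ are global sections of $(m+lr)B$, and their ratio is $u/v$.
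\end{proof}

\section{Argument}
\label{sec:argument}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Fix a Weil divisor $D$ and an isomorphism $\omega_{X/Y} \cong \sO_X(D)$. Then $\sE_\xi \subseteq k(X)$, so by Lemma \ref{lem:denominators} and \eqref{eq:field} we may regard $V$ as a $\oK$-subspace of the field $\oK(G)$. By Lemma \ref{lem:fixed} there is $0 \neq s \in V$ with $Cs = s$. Let $L := k(X)(s)$, which is a finite extension of $k(X)$, and set
\begin{equation*}
m := [L : k(X)], \qquad h := \Nm_{L/k(X)}(s) \in k(X) \setminus \{0\}.
\end{equation*}
We show that $\divi(h) + mD \geq 0$.

Let $P$ be any prime divisor of $X$. Let $\sO_P$ be the local ring at its generic point, and $t \in k(X)$ a local equation of $D$ at that point. We have to prove that $\ord_P(t^m h) \geq 0$. Choose an affine open set $U = \Spec A$ of $Y$ containing the image of the generic point of $P$. Let $\oA$ be the integral closure of $A$ in $\oK$, and let $M \subseteq V$ be the $\oA$-module generated by $\sE(U)$. It has three properties.
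\begin{enumerate}
\item \label{itm:clear} $as \in M$ for some $0 \neq a \in A$. Indeed, $\oK = K \cdot \oA$ and $\sE_\xi = K \cdot \sE(U)$, so $V = K \cdot M$.
\item \label{itm:stable} $C(M) \subseteq M$. This follows from Lemma \ref{lem:denominators}, as $\oA$ is closed under $p$-th roots.
\item \label{itm:integral} Every element of $tM$ is integral over $\sO_P$. Indeed, $A \subseteq \sO_P$ and $t \cdot \sE(U) \subseteq \sO_P$.
\end{enumerate}
By \eqref{itm:clear} and \eqref{itm:stable}, we have $a^{1/p^e} s = C^e(as) \in M$ for every $e \geq 0$. By \eqref{itm:integral}, the element $a (ts)^{p^e}$ of $L$ is then integral over $\sO_P$. As $\sO_P$ is integrally closed, the norm $a^m (t^m h)^{p^e}$ of this element lies in $\sO_P$. That is,
\begin{equation*}
\ord_P(t^m h) \geq - \frac{m \cdot \ord_P(a)}{p^e} \qquad \text{for every } e \geq 0.
\end{equation*}
Letting $e \to \infty$ gives $\ord_P(t^m h) \geq 0$.
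\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $K_Y$ is big, Kodaira's lemma gives an integer $r>0$ and an ample Cartier divisor $H$ such that $rK_Y - H$ has a non-zero section. With $m$ as in Theorem \ref{thm:effective}, the divisor
\begin{equation*}
rm K_X - f^*(mH) \sim r \cdot mK_{X/Y} + m f^*(rK_Y - H)
\end{equation*}
has a non-zero section too. Now apply Lemma \ref{lem:Fujita} to $B = K_X$, noting that $K_X|_{X_\xi} \sim K_{X_\xi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $X$ and $Y$ are smooth, $\kappa(X) = \kappa(K_X)$ and $\kappa(Y) = \kappa(K_Y) = \dim Y$. Moreover $\kappa(K_{X_\xi}) = \kappa(K_G)$ by Section \ref{sec:notation}. So the first inequality of \eqref{eq:main} holds, with equality, by Theorem \ref{thm:general}. The second one is Proposition \ref{prop:comparison} applied to $G$.
\end{proof}

\appendix

\section{Comparing the two notions of Kodaira dimension}
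\label{sec:appendix}

Let $Z$ be a projective variety over an algebraically closed field. The canonical ring of its function field, in the sense of \cite{Luo}, consists in degree $m$ of the rational $m$-canonical forms that are regular at all smooth points of all birational models of $Z$. The Kodaira dimension $\kappa(Z)$ is the transcendence degree of this ring minus one, or $-\infty$ if the ring is zero in positive degrees.

If $Z$ is smooth, this ring is $R(Z, K_Z)$, because a birational map from a smooth variety to $Z$ is defined in codimension one. So $\kappa(Z) = \kappa(K_Z)$ in that case. For singular $Z$ there is the following known inequality (cf.\ \cite[Appendix B]{Pat18}).

\begin{proposition}
\label{prop:comparison}
If $Z$ is Gorenstein, then $\kappa(Z) \leq \kappa(K_Z)$.
\end{proposition}

\begin{proof}
Let $\nu : Z' \to Z$ be the normalization, so that $\omega_{Z'}$ is the sheaf of rational top forms that are regular in codimension one on $Z'$. Duality gives an inclusion $\nu_* \omega_{Z'} \cong \sHom(\nu_* \sO_{Z'}, \omega_Z) \subseteq \omega_Z$, which is generically an equality. We use it to regard $\omega_Z$ as a sheaf of rational forms. It suffices to show that, for $m \geq 1$, a non-zero $m$-canonical form $\beta$ that is regular in codimension one on $Z'$ is a section of $\omega_Z^{m}$.

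This is a local question, so assume that $Z = \Spec S$ and $\omega_Z = S \alpha$, and write $\beta = g \alpha^m$. From $\omega_{Z'} \subseteq \sO_{Z'} \alpha$ we get $\divi(\alpha) \leq 0$ on $Z'$. Hence
\begin{equation*}
\divi(g\alpha) = \divi(\beta) - (m-1) \divi(\alpha) \geq 0 .
\end{equation*}
So $g \alpha \in H^0(Z', \omega_{Z'}) \subseteq S \alpha$, that is, $g \in S$.
\end{proof}

\end{document}
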